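\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{The Sarkisov program for $3$-folds over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Sarkisov program for threefolds over an arbitrary field of characteristic $p>5$, and determine the relations between Sarkisov links. Both results hold equivariantly for every finite group, including groups of order divisible by $p$. They follow from the construction of a contractible cell complex whose vertices are the Mori fibre spaces in a birational class.
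\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A threefold of characteristic $p>5$ whose canonical divisor is not pseudo-effective is birational to a Mori fibre space. Over algebraically closed fields this is due to Birkar and Waldron \cite{BW}, building on \cite{HX}. Waldron \cite{Wa}, building on \cite{DW, BMP}, proved it over every field. The Mori fibre space is usually far from unique, so to use it for birational classification one must know how the different outputs are related. This paper answers that question over every field of characteristic $p>5$.

Throughout, $K$ is a field of characteristic $p>5$ and $G$ is a finite group, which may be trivial and may have order divisible by $p$. Mori fibre spaces are terminal. The precise definitions are in Section~\ref{sec:central}.

\begin{theorem}[Sarkisov program]\label{thm:sarkisov}
Let $X\to Z$ and $X'\to Z'$ be three dimensional $G$-Mori fibre spaces, projective over $K$. Then every $G$-equivariant birational map $X\dashrightarrow X'$ is a composition of $G$-Sarkisov links and isomorphisms of $G$-Mori fibre spaces.
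\end{theorem}

We assume neither that $K$ is $F$-finite nor that the varieties are geometrically reduced. So the theorem applies to generic fibres of fibrations of relative dimension three, over a base of any dimension.

We also show that equivariant Mori fibre spaces exist. In characteristic zero this starts from an equivariant resolution. Our proof does not need one.

\begin{theorem}[Existence of equivariant Mori fibre spaces]\label{thm:existence}
Let $U$ be a regular projective threefold over $K$ such that $K_U$ is not pseudo-effective, and let $G$ be a finite group of birational automorphisms of $U$ over $K$. Then $U$ is $G$-equivariantly birational to a $G$-Mori fibre space.
\end{theorem}

Theorem~\ref{thm:sarkisov} is the first case of a more general statement. Fix a function field $F$ of transcendence degree three over $K$ and a finite subgroup $G\subset\Aut_K(F)$. A \emph{central model} is an equivariant terminal Fano fibration $X\to Z$ with $K(X)=F$, where $X$ need not be $\bQ$-factorial. Its \emph{rank} is the rank of the invariant class group of $X$ over $Z$. The central models form a partially ordered set $\cP(F,G)$. Those of rank one are the $G$-Mori fibre spaces, and each one of rank two determines a $G$-Sarkisov link.

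\begin{theorem}[The complex of central models]\label{thm:complex}
If $\cP(F,G)$ is not empty, then it is the face poset of a contractible regular CW complex, in which a central model of rank $r$ is a cell of dimension $r-1$.
\end{theorem}

In particular the boundary of a central model of rank three is a cycle of links, which we call an \emph{elementary relation}.

\begin{corollary}[Relations between links]\label{cor:relations}
Every relation between the links determined by central models of rank two follows from the elementary relations and from cancelling a link against its inverse.
\end{corollary}

In characteristic zero, the Sarkisov program was proved for threefolds by Corti \cite{Co}, following Sarkisov and Reid, and in all dimensions by Hacon and M\textsuperscript{c}Kernan \cite{HM}. The relations were found by Kaloghiros \cite{Ka} and put in terms of fibrations of higher rank in \cite{LZ, BLZ}. Central models, and the idea that they form a contractible complex, come from work of Shokurov and He in characteristic zero; see \cite{SC, He}. For the equivariant LMMP in characteristic zero see \cite{Pr}. Outside characteristic zero, excellent surfaces are treated in \cite{BFSZ}. Stigant \cite{St} proved a Sarkisov program for threefolds whose image in the base has positive dimension, which excludes threefolds projective over a field.

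The strategy of this paper is therefore an established one: we use the geography of ample models, as in \cite{SC, HM}, and the deep input is the LMMP of \cite{Wa, BMP}. What we add is the theory for threefolds over all fields of characteristic $p>5$, including the relations and wild group actions. We do not reach the larger goal behind \cite{Wa}, which is the LMMP in dimension four and above, and we prove nothing for $p\leq 5$.

\subsection{Outline of the proof}

We never run an equivariant LMMP. Instead we construct each model by a procedure with a unique answer, so that $G$ acts on it automatically. In Section~\ref{sec:terminal} we use this to build an equivariant terminal model $W$ dominating any given model, which replaces equivariant resolution. Central models and links are introduced in Section~\ref{sec:central}. The main step is in Section~\ref{sec:ample}. There we attach a central model to every invariant ample divisor $H$ on $W$, using the ample models of $K_W+tH$ at and just above the pseudo-effective threshold. This divides the ample cone of $W$ into convex cones, and the cone of a central model of rank $r$ has codimension $r-1$. In Section~\ref{sec:proofs} we deduce the theorems from the convexity of the ample cone.

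\section{Preliminaries}

A \emph{variety} is an integral separated scheme of finite type over $K$. All varieties below are normal and projective. A \emph{contraction} is a morphism $f:X\to Z$ with $f_*\sO_X=\sO_Z$. A \emph{birational contraction} is a birational map whose inverse contracts no divisor. The pushforward of a divisor $D$ under a birational contraction to $Y$ is written $D_Y$.

We follow \cite[Section 2]{BMP} for singularities of pairs and for the negativity lemma. We write $a(E,X,B)$ for the log discrepancy. Thus $X$ is terminal if $K_X$ is $\bQ$-Cartier and $a(E,X)>1$ for every exceptional divisor $E$ over $X$. Threefold pairs have projective log resolutions; see \cite{CP} and \cite[Theorem 2.1]{Wa}.

\subsection{Log minimal model program}

We use the following results. None of them involves a group action.

\begin{theorem}[{\cite[Theorems 9.33 and 9.35]{BMP}}]\label{thm:relative}
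Let $(U,B)$ be a $\bQ$-factorial klt threefold pair with $\bQ$-boundary, and let $U\to T$ be a contraction with $\dim T>0$.
\begin{enumerate}
\item If $L$ is a $\bQ$-divisor which is nef over $T$, and $L-(K_U+B)$ is nef and big over $T$, then $L$ is semi-ample over $T$.
\item If $U\to T$ is birational, then some $(K_U+B)$-MMP over $T$ ends with a $\bQ$-factorial log minimal model, whose log canonical divisor is semi-ample over $T$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Lemma 2.2, Theorem 1.1, Theorem 7.3 with Section 8, and Proposition 3.4]{Wa}}]\label{thm:absolute}
Let $(U,B)$ be a klt threefold pair, projective over $K$.
\begin{enumerate}
\item If $A$ is an ample $\bQ$-divisor, then there is $0\leq A'\sim_{\bQ}A$ with $(U,B+A')$ klt.
\end{enumerate}
Suppose moreover that $U$ is $\bQ$-factorial, and let $\cC$ be a rational polytope of klt boundaries on $U$.
\begin{enumerate}
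\setcounter{enumi}{1}
\item A nef $\bR$-divisor $L$ with $L-(K_U+B)$ nef and big is semi-ample.
\item Suppose every member of $\cC$ contains a fixed big effective $\bQ$-divisor. Then there are finitely many birational contractions $U\dashrightarrow Y_i$ such that, whenever $\Delta\in\cC$ and $K_U+\Delta$ is pseudo-effective, one of them is a log minimal model of $(U,\Delta)$.
\item The set of $\Delta\in\cC$ with $K_U+\Delta$ nef is a rational polytope.
\end{enumerate}
\end{theorem}

We record a standard consequence.

\begin{lemma}\label{lem:extract}
Let $(X,\Delta)$ be a klt threefold pair with $\bQ$-boundary. Let $\cS$ be a finite set of exceptional divisors over $X$ with $a(E,X,\Delta)\leq 1$ for all $E\in\cS$. Then there is a birational morphism $g:U\to X$ with $U$ $\bQ$-factorial, whose exceptional divisors are exactly the members of $\cS$. Moreover, for every Weil divisor $D$ on $U$,
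\[
Y=\Proj_X\bigoplus_{m\geq 0}g_*\sO_U(mD)
\]
is a normal projective variety and $U\dashrightarrow Y$ is a birational contraction.
\end{lemma}

\begin{proof}
Take a log resolution on which the members of $\cS$ appear. Form a boundary from the strict transform of $\Delta$, the divisors $E\in\cS$ with coefficient $1-a(E,X,\Delta)$, and the other exceptional divisors with coefficient $1-\delta$, for a small rational $\delta>0$. Over $X$, its log canonical divisor is $\bQ$-linearly equivalent to an effective divisor supported on exactly these other exceptional divisors. By the negativity lemma, the MMP of Theorem~\ref{thm:relative}(2) contracts exactly these. Let $U$ be the result.

We have $K_U+\Delta_U=g^*(K_X+\Delta)$ with $(U,\Delta_U)$ klt. Since $g$ is birational, $D\sim_{\bQ,X}D'$ for some $D'\geq 0$. For small rational $\epsilon>0$, the pair $(U,\Delta_U+\epsilon D')$ is klt and $K_U+\Delta_U+\epsilon D'\sim_{\bQ,X}\epsilon D$. So $Y$ is its log canonical model over $X$, which exists by Theorem~\ref{thm:relative}(2).
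\end{proof}

When $\cS$ is empty we call $U$ a \emph{small $\bQ$-factorialisation} of $X$.

\subsection{Ample models}

Let $D$ be an $\bR$-Cartier divisor on $W$. A birational contraction $W\dashrightarrow Y$ is \emph{$D$-non-positive} if $D_Y$ is $\bR$-Cartier and, on a common resolution $\alpha:U\to W$, $\beta:U\to Y$, the $\beta$-exceptional divisor
\[
N=\alpha^*D-\beta^*D_Y
\]
is effective. Suppose also that $D_Y$ is semi-ample, with associated contraction $Y\to Z$. Then $N$ is the fixed part of the real linear system of $\alpha^*D$, and $\alpha^*D-N$ defines $U\to Z$. Hence the map $W\dashrightarrow Z$ depends only on $D$. It is the \emph{ample model} of $D$ \cite[Section 3.6]{BCHM}. The coefficient of $N$ along a prime divisor $E$ of $W$ also depends only on $D$, and we denote it by $e_E(D)$.

If a group acts on $W$ and preserves $D$, then by uniqueness it acts on $Z$, and $W\dashrightarrow Z$ is equivariant.

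The \emph{cells} of a finite set of affine hyperplanes are the non-empty sets obtained by prescribing, for each hyperplane, whether a point lies on it or on a given side of it. They are convex and relatively open.

\begin{proposition}\label{prop:geography}
Let $W$ be a klt threefold, let $V$ be the real span of finitely many Cartier divisors on $W$, and let $\cC\subset V$ be a rational polytope of ample divisors. Then there is a finite set of affine hyperplanes in $V$ such that $\cC$ and
\[
\mathcal{E}=\{H\in\cC\mid K_W+H\text{ is pseudo-effective}\}
\]
are unions of cells, and each cell $c\subset\mathcal{E}$ has the following properties.
\begin{enumerate}
\item There is a birational contraction $W\dashrightarrow Y$ such that, for all $H\in\overline{c}$, it is $(K_W+H)$-non-positive and $K_Y+H_Y$ is semi-ample.
\item The ample model $Z_H$ of $K_W+H$ is the same for all $H\in c$. If $H\in c$ and $H'\in\overline{c}$, there is a morphism $Z_H\to Z_{H'}$ compatible with the maps from $W$.
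\item For each prime divisor $E$ on $W$, the function $e_E(K_W+H)$ is affine on $\overline{c}$.
\end{enumerate}
\end{proposition}

\begin{proof}
After triangulating, we may assume that $\cC$ is a simplex with rational vertices $H_j$. Choose an ample $\bQ$-divisor $A\geq 0$ so small that $(W,A)$ is klt and each $H_j-A$ is ample. By Theorem~\ref{thm:absolute}(1) there are $0\leq B_j\sim_{\bQ}H_j-A$ with $(W,A+B_j)$ klt. For a convex combination $H=\sum\lambda_jH_j$ put $B(H)=A+\sum\lambda_jB_j$. This is a klt boundary with $B(H)\sim_{\bR}H$.

Apply Theorem~\ref{thm:absolute}(3) on a small $\bQ$-factorialisation of $W$. This gives finitely many birational contractions $W\dashrightarrow Y_i$ with $Y_i$ $\bQ$-factorial. The set of $H\in\cC$ for which $W\dashrightarrow Y_i$ is $(K_W+H)$-non-positive is a rational polytope, since the condition can be checked on one common resolution. For such $H$ the pair $(Y_i,B(H)_{Y_i})$ is klt. By Theorem~\ref{thm:absolute}(4), the subset $\mathcal{W}_i$ on which $K_{Y_i}+H_{Y_i}$ is also nef is a rational polytope. Since $B(H)_{Y_i}$ is big, it is $\bR$-linearly equivalent to the sum of an ample divisor and a klt boundary. So $K_{Y_i}+H_{Y_i}$ is semi-ample for $H\in\mathcal{W}_i$, by Theorem~\ref{thm:absolute}(2).

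We have $\mathcal{E}=\bigcup\mathcal{W}_i$. Choose the hyperplanes so that $\cC$ and each $\mathcal{W}_i$ are unions of cells. Then (1) holds, and (3) follows from it. For a curve $\Gamma$ on $Y$, the function $(K_Y+H_Y)\cdot\Gamma$ is affine and non-negative on $\overline{c}$. If it vanishes at one point of $c$, it vanishes on all of $\overline{c}$. This proves (2).
\end{proof}

\section{Equivariant terminal models}\label{sec:terminal}

From now on we fix a finitely generated extension $F/K$ of transcendence degree three and a finite subgroup $G\subset\Aut_K(F)$. A \emph{model} is a normal projective variety with function field $F$ on which $G$ acts regularly. Birational maps between varieties with function field $F$ are always those inducing the identity on $F$. A model is \emph{$G\bQ$-factorial} if every $G$-invariant Weil divisor on it is $\bQ$-Cartier.

Any finite collection of projective varieties with function field $F$ is dominated by a model. Indeed, take the product of all their translates under $G$, and normalise the closure of the diagonal copy of $\operatorname{Spec}F$.

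The generic stalk of the dualising sheaf is a one dimensional $F$-vector space with a semilinear action of $G$. By Hilbert's Theorem 90 it has an invariant generator. We use it to define all canonical divisors, so that they are compatible with birational maps and are $G$-invariant on every model.

In the next lemma the boundary does not need to be invariant.

\begin{lemma}\label{lem:G-extract}
Let $X$ be a model and let $\Delta$ be a $\bQ$-boundary with $(X,\Delta)$ klt. Let $\cS$ be a finite $G$-stable set of exceptional divisors over $X$ with $a(E,X,\Delta)\leq 1$ for all $E\in\cS$. Then there is a $G\bQ$-factorial model $Y$ with a morphism $Y\to X$ whose exceptional divisors are exactly the members of $\cS$.
\end{lemma}

\begin{proof}
Let $g:U\to X$ be given by Lemma~\ref{lem:extract}. The group $G$ need not act regularly on $U$. However, it permutes the valuations of $F$ defined by the prime divisors of $U$. So it acts on the Weil divisors of $U$, compatibly with its action on rational functions.

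Let $A$ be a very ample divisor on $U$ and put $D=\sum_{\gamma\in G}\gamma(A)$. This divisor is invariant, so $G$ acts on $\bigoplus g_*\sO_U(mD)$. Hence
\[
Y_0=\Proj_X\bigoplus_{m\geq 0}g_*\sO_U(mD)
\]
is a model, and $U\dashrightarrow Y_0$ is a birational contraction by Lemma~\ref{lem:extract}. None of the linear systems $|\gamma(A)|$ has a fixed component, and one of them is very ample. Therefore $|D|$ defines an embedding near the generic point of every prime divisor of $U$. It follows that $U\dashrightarrow Y_0$ is an isomorphism in codimension one.

Suppose that $Y_i$ is a model over $X$ which is isomorphic to $U$ in codimension one, and that some invariant Weil divisor $D_i$ on $Y_i$ is not $\bQ$-Cartier. The crepant pullback of $(X,\Delta)$ to $Y_i$ is a klt pair. By Lemma~\ref{lem:extract}, applied to this pair and the empty set,
\[
Y_{i+1}=\Proj_{Y_i}\bigoplus_{m\geq 0}\sO_{Y_i}(mD_i)
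\]
is a model with a small morphism to $Y_i$. This morphism is not an isomorphism, so $\rho(Y_{i+1})>\rho(Y_i)$.

On the other hand, a small $\bQ$-factorialisation of $Y_i$ is isomorphic to $U$ in codimension one. By the negativity lemma it has the same Picard number as $U$, so $\rho(Y_i)\leq\rho(U)$. The process therefore stops, at a $G\bQ$-factorial model.
\end{proof}

\begin{proposition}\label{prop:terminal}
Every model $X$ is dominated by a $G\bQ$-factorial terminal model.
\end{proposition}

\begin{proof}
Let $g:U\to X$ be any projective resolution. By Theorem~\ref{thm:relative}(2), $U$ has a terminal minimal model $U'$ over $X$, with a crepant morphism to
\[
X_1=\Proj_X\bigoplus_{m\geq 0}g_*\sO_U(mK_U).
\]
Regular varieties are terminal, so this algebra does not depend on $U$. The translate of a resolution by an element of $G$ is again a resolution, so $G$ acts on the algebra. Thus $X_1$ is a model with canonical singularities.

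Let $\cS$ be the set of exceptional divisors $E$ over $X_1$ with $a(E,X_1)=1$. It is $G$-stable, and it is finite because all its members appear on $U'$. Apply Lemma~\ref{lem:G-extract} to $(X_1,0)$ and $\cS$, to obtain $W\to X_1$. This morphism is crepant. Every exceptional divisor over $W$ is exceptional over $X_1$ and is not in $\cS$, so $W$ is terminal.
\end{proof}

\section{Central models and links}\label{sec:central}

\begin{definition}
A \emph{central model} $\sigma=(X/Z)$ is a $G$-equivariant contraction $f:X\to Z$, where $X$ is a terminal model, $\dim Z<3$, and $-K_X$ is ample over $Z$. We identify central models which are isomorphic by a map inducing the identity on $F$. We put
\[
\Cl(X/Z)=\Cl(X)_{\bR}/f^*\Pic(Z)_{\bR},\qquad r(\sigma)=\dim\Cl(X/Z)^G,
\]
and call $r(\sigma)$ the \emph{rank} of $\sigma$. A central model is a \emph{$G$-Mori fibre space} if $X$ is $G\bQ$-factorial and $\rho^G(X/Z):=\dim N^1(X/Z)^G$ is equal to $1$.

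We write $(X'/Z')\leq(X/Z)$ if $X\dashrightarrow X'$ is a birational contraction and there is a morphism $Z'\to Z$ compatible with it. The set of central models is denoted by $\cP=\cP(F,G)$.
\end{definition}

\begin{lemma}\label{lem:numerical}
Let $\sigma=(X/Z)$ be a central model and let $Y\to X$ be a small $\bQ$-factorialisation. Then every $\bR$-divisor on $Y$ which is numerically trivial over $Z$ is $\bR$-linearly equivalent to a pullback from $Z$. In particular $\Cl(X/Z)$ is finite dimensional. Moreover $r(\sigma)\geq 1$, with equality if and only if $\sigma$ is a $G$-Mori fibre space.
\end{lemma}

\begin{proof}
Numerical triviality is a rational condition, so it is enough to treat a $\bQ$-divisor $D\equiv_Z0$. The divisor $-K_Y$ is nef and big over $Z$. So $D$ is semi-ample over $Z$, by Theorem~\ref{thm:relative}(1) if $\dim Z>0$ and by Theorem~\ref{thm:absolute}(2) if $\dim Z=0$. Being numerically trivial over $Z$, it is a pullback. Hence $\Cl(X/Z)\cong N^1(Y/Z)$.

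The class of $K_X$ in $\Cl(X/Z)^G$ is non-zero. If it spans, then $X$ is $G\bQ$-factorial and $\rho^G(X/Z)=1$. Conversely, if $X$ is $G\bQ$-factorial then $r(\sigma)=\rho^G(X/Z)$ by the first assertion.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $\sigma'=(X'/Z')\leq\sigma=(X/Z)$. Let $n$ be the number of $G$-orbits of prime divisors contracted by $X\dashrightarrow X'$, and let $m=\dim(\Pic(Z')_{\bR}/\Pic(Z)_{\bR})^G$. Then
\[
r(\sigma)=r(\sigma')+n+m.
\]
We have $m=0$ if and only if $Z'=Z$, and $n=m=0$ if and only if $\sigma'=\sigma$. In particular $\leq$ is a partial order.
\end{lemma}

\begin{proof}
Pushforward is a surjection $\Cl(X/Z)\to\Cl(X'/Z)$ whose kernel is spanned by the contracted divisors $E_i$. We claim that these are independent. Suppose that $\sum c_iE_i=f^*A+P$, where $A$ is $\bR$-Cartier on $Z$ and $P$ is a real combination of principal divisors. The right hand side defines an $\bR$-Cartier divisor on every variety over $Z$ with function field $F$, compatibly with pullback. It is zero on $X'$, so it is zero on $X$. Thus all $c_i$ vanish.

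Next, $\Cl(X'/Z)\to\Cl(X'/Z')$ is surjective with kernel $\Pic(Z')_{\bR}/\Pic(Z)_{\bR}$. Taking $G$-invariants is exact on real vector spaces, and the formula follows.

The morphism $Z'\to Z$ is a contraction, because $K(Z)$ is algebraically closed in $F$. If $m=0$, then an invariant ample class on $Z'$ is pulled back from $Z$, so $Z'=Z$. If also $n=0$, then $X$ and $X'$ are isomorphic in codimension one and both have ample anticanonical divisor over $Z$. Hence $X=X'$.
\end{proof}

\begin{definition}\label{def:link}
A \emph{$G$-Sarkisov link} between distinct $G$-Mori fibre spaces $(X_1/Z_1)$ and $(X_2/Z_2)$ consists of equivariant contractions
\[
Y_i\to X_i\to Z_i\to Z\qquad(i=1,2)
\]
with the following properties. The $Y_i$ are $G\bQ$-factorial terminal models with $\rho^G(Y_i/Z)=2$, and $Y_1\dashrightarrow Y_2$ is an isomorphism in codimension one over $Z$. For each $i$, one of the following holds:
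\begin{itemize}
\item[(a)] $Z_i=Z$, and $Y_i\to X_i$ is a $K_{Y_i}$-negative divisorial contraction with $\rho^G(Y_i/X_i)=1$;
\item[(b)] $Y_i=X_i$, and $\rho^G(Z_i/Z)=1$.
\end{itemize}
The four combinations are the usual links of types I--IV.
\end{definition}

\begin{proposition}\label{prop:link}
Let $\sigma=(X/Z)$ have rank two, and let $(X_1/Z_1)$ and $(X_2/Z_2)$ be distinct $G$-Mori fibre spaces below $\sigma$. Then $X_1\dashrightarrow X_2$ is a $G$-Sarkisov link over $Z$.
\end{proposition}

\begin{proof}
Fix $i$. In Lemma~\ref{lem:rank} we have $n+m=1$. If $m=1$, put $Y_i=X_i$. Then (b) holds and $Y_i$ is isomorphic to $X$ in codimension one.

Suppose that $n=1$. Then $Z_i=Z$, and $X\dashrightarrow X_i$ contracts one orbit $\cS$ of prime divisors. By Theorem~\ref{thm:absolute}(1) there is a klt $\bQ$-boundary $\Delta$ on $X$ with $K_X+\Delta\sim_{\bQ,Z}0$. The pair $(X_i,\Delta_{X_i})$ is crepant to $(X,\Delta)$. So it is klt, and the members of $\cS$ have log discrepancy at most $1$ for it. Let $Y_i\to X_i$ be the extraction of $\cS$ given by Lemma~\ref{lem:G-extract}. Then $Y_i$ is isomorphic to $X$ in codimension one.

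Let $\alpha:U\to X$ and $\beta:U\to Y_i$ be a common resolution. The divisor $\beta^*K_{Y_i}-\alpha^*K_X$ is $\beta$-exceptional, and it is $\beta$-nef since $-K_X$ is ample over $Z$. By the negativity lemma it is anti-effective. Thus $a(E,Y_i)\geq a(E,X)$ for all $E$, and $Y_i$ is terminal.

Let $S=\sum_{E\in\cS}E$ on $Y_i$. Since $X_i$ is $G\bQ$-factorial, every invariant divisor on $Y_i$ is a pullback from $X_i$ plus a multiple of $S$. So $\rho^G(Y_i/X_i)=1$, and $-S$ is ample over $X_i$ by the negativity lemma. As $X_i$ is terminal, $K_{Y_i}$ is a positive multiple of $S$ over $X_i$. This proves (a).

In both cases $\Cl(Y_i/Z)^G=\Cl(X/Z)^G$ has dimension two, and $Y_i\to Z$ is a composition of two non-trivial equivariant contractions. Hence $\rho^G(Y_i/Z)=2$.
\end{proof}

\section{The central model of an ample divisor}\label{sec:ample}

Let $W$ be a $G\bQ$-factorial terminal model with $K_W$ not pseudo-effective. Choose invariant Cartier divisors which form a basis of $N^1(W)^G$, and let $V$ be their real span. For an ample $H\in V$, put
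\[
\tau(H)=\min\{t\mid K_W+tH\text{ is pseudo-effective}\}.
\]
This is a positive continuous function on the ample cone of $V$. We have $\tau(H)=1$ exactly when $K_W+H$ is pseudo-effective but not big.

\begin{proposition}\label{prop:central}
Let $H\in V$ be ample with $\tau(H)=1$. Let $Z$ be the ample model of $K_W+H$, and let $X$ be the ample model of $K_W+(1+\epsilon)H$ for $0<\epsilon\ll1$. Then $X$ does not depend on $\epsilon$, the map $W\dashrightarrow X$ is a birational contraction, and there is a morphism $f:X\to Z$ which is a central model. Moreover $K_X+H_X\sim_{\bR}f^*A$ with $A$ ample, and a prime divisor $E$ of $W$ is contracted on $X$ if and only if $e_E(K_W+H)>0$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:geography} to a polytope with $H$ in its interior. For small $\epsilon>0$ the divisors $(1+\epsilon)H$ lie in a single cell $c$, and $H\in\overline{c}$. So $X$ is independent of $\epsilon$. If $W\dashrightarrow Y$ is the map attached to $c$, we have contractions $Y\to X\to Z$. The first is birational because $K_W+(1+\epsilon)H$ is big, and $\dim Z<3$ because $K_W+H$ is not. The group $G$ acts on $X$ and $Z$ by uniqueness of ample models.

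By construction $K_X+(1+\epsilon)H_X$ is ample, and $K_X+H_X\sim_{\bR}f^*A$ with $A$ ample. Hence $K_X$ and $H_X$ are $\bR$-Cartier, and
\begin{equation}\label{eq:perturb}
K_X+(1+\epsilon)H_X\sim_{\bR}(1+\epsilon)f^*A-\epsilon K_X .
\end{equation}
So $-K_X$ is ample over $Z$.

Let $\alpha:U\to W$ and $\beta:U\to X$ be a common resolution, and put $M=\beta^*H_X-\alpha^*H$. This divisor is $\beta$-exceptional and $-M$ is $\beta$-nef, so $M\geq 0$. We claim that $\Supp M$ contains every divisor $E$ of $W$ which is contracted on $X$. View $E$ on $U$, and choose a closed point of $E$ outside the exceptional locus of $\alpha$ and outside every component of $M$ other than $E$. There is a curve $\Gamma\subset E$ through this point which is contracted by $\beta$. Then $M\cdot\Gamma=-\alpha^*H\cdot\Gamma<0$, so $\Gamma\subset\Supp M$. This proves the claim.

For small $\epsilon\geq 0$, the divisor
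\[
N_\epsilon=\alpha^*(K_W+(1+\epsilon)H)-\beta^*(K_X+(1+\epsilon)H_X)=\alpha^*K_W-\beta^*K_X-(1+\epsilon)M
\]
is effective. In other words, for every prime divisor $E$ on $U$,
\[
a(E,X)\geq a(E,W)+(1+\epsilon)\operatorname{mult}_EM .
\]
Let $E$ be exceptional over $X$. If it is exceptional over $W$, then $a(E,W)>1$. Otherwise $a(E,W)=1$ and $\operatorname{mult}_EM>0$. In both cases $a(E,X)>1$. As $U$ was arbitrary, $X$ is terminal.

Finally, $e_E(K_W+H)$ is the coefficient of $E$ in $N_0=N_\epsilon+\epsilon M$. By the claim it is positive if $E$ is contracted on $X$. Otherwise it is zero, as $N_0$ is $\beta$-exceptional.
\end{proof}

For any ample $H\in V$, let $\sigma(H)$ be the central model which Proposition~\ref{prop:central} attaches to $\tau(H)H$. For $\sigma\in\cP$ put
\[
C(\sigma)=\{H\in V\text{ ample}\mid\sigma(H)=\sigma\}.
\]
The non-empty sets $C(\sigma)$ are cones which partition the ample cone of $V$. We can describe them explicitly.

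\begin{lemma}\label{lem:recognise}
Let $\sigma=(f:X\to Z)$ be a central model such that $W\dashrightarrow X$ is a birational contraction, with common resolution $\alpha:U\to W$, $\beta:U\to X$. An ample $H\in V$ satisfies $\tau(H)=1$ and $\sigma(H)=\sigma$ if and only if
\begin{itemize}
\item[(i)] $K_X+H_X\sim_{\bR}f^*A$ for an ample $\bR$-divisor $A$ on $Z$, and
\item[(ii)] every divisor of $W$ which is contracted on $X$ has positive coefficient in $\alpha^*(K_W+H)-\beta^*(K_X+H_X)$.
\end{itemize}
For an arbitrary invariant $\bR$-divisor $H$ on $W$, these conditions depend only on its numerical class. Moreover pushforward $V\to\Cl(X/Z)^G$ is surjective.
\end{lemma}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop:central}. Conversely, suppose they hold. Then $H_X$ is $\bR$-Cartier and \eqref{eq:perturb} holds. So $K_X+(1+\epsilon)H_X$ is ample for small $\epsilon>0$, and it is semi-ample with contraction $f$ for $\epsilon=0$. Define $N_\epsilon$ as in the previous proof. For small $\epsilon\geq0$, we have $\alpha_*N_\epsilon\geq 0$ by (ii), and $-N_\epsilon$ is $\alpha$-nef. Hence $N_\epsilon\geq0$ by the negativity lemma. Therefore $Z$ is the ample model of $K_W+H$, which gives $\tau(H)=1$, and $X$ is the ample model of $K_W+(1+\epsilon)H$.

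Now let $D\equiv 0$ on $W$, and let $Y$ be a small $\bQ$-factorialisation of $X$. By the negativity lemma, $D$ and $D_Y$ have the same pullback to a common resolution, so $D_Y\equiv0$. By Lemma~\ref{lem:numerical}, $D_X$ is $\bR$-linearly equivalent to the pullback of a numerically trivial divisor on $Z$. So adding $D$ to $H$ affects neither (i) nor (ii).

Finally, every class in $\Cl(X/Z)^G$ is the pushforward of an invariant $\bR$-divisor on $W$. This divisor is $\bR$-Cartier, so it is numerically equivalent to an element of $V$. By the previous paragraph, that element has the same image in $\Cl(X/Z)$.
\end{proof}

\begin{proposition}\label{prop:cones}
Let $\sigma\in\cP$ with $C(\sigma)\neq\emptyset$.
\begin{enumerate}
\item $C(\sigma)$ is convex, and is open in a linear subspace $\Lambda(\sigma)\subset V$ of codimension $r(\sigma)-1$.
\item If $\sigma'\leq\sigma$, then $C(\sigma')\neq\emptyset$ and $C(\sigma')+C(\sigma)\subset C(\sigma')$.
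\end{enumerate}
\end{proposition}

\begin{proof}
Write $\sigma=(f:X\to Z)$. By Proposition~\ref{prop:central}, $W\dashrightarrow X$ is a birational contraction, so Lemma~\ref{lem:recognise} applies. Let $L\subset V$ be the preimage of the class of $-K_X$ in $\Cl(X/Z)^G$. This is an affine subspace of codimension $r(\sigma)$ which does not contain $0$. So its span $\Lambda(\sigma)$ has codimension $r(\sigma)-1$. On $L$, the numerical class of $A$ in (i) and the coefficients in (ii) are affine functions of $H$. Hence the ample divisors satisfying (i) and (ii) form a convex open subset of $L$. The cone over this subset is $C(\sigma)$, which proves (1).

Let $\sigma'=(f':X'\to Z')\leq\sigma$, with morphism $h:Z'\to Z$. Then $W\dashrightarrow X'$ is a birational contraction. Let $\alpha$, $\beta$, $\beta'$ be the maps from a common resolution to $W$, $X$, $X'$. Take $H\in C(\sigma)$ with $\tau(H)=1$, and write $K_X+H_X=f^*A+P$, where $P$ is a real combination of principal divisors. The same formula holds on $X'$, so
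\begin{equation}\label{eq:weak}
K_{X'}+H_{X'}\sim_{\bR}f'^*h^*A,\qquad \beta'^*(K_{X'}+H_{X'})=\beta^*(K_X+H_X).
\end{equation}
Thus $H$ satisfies the weak forms of (i) and (ii) for $\sigma'$, in which ample is replaced by nef and positive by non-negative. If $H'$ satisfies (i) and (ii) for $\sigma'$, then so does $\lambda H+(1-\lambda)H'$ for $0\leq\lambda<1$. This gives the inclusion in (2).

It remains to find one element of $C(\sigma')$. Let $A'$ be an invariant ample divisor on $Z'$, and put
\[
D=\alpha_*\beta'^*f'^*A'+\sum E,
\]
where the sum is over the divisors of $W$ contracted on $X'$. This divisor is invariant, hence $\bQ$-Cartier. For small $\delta>0$, the divisor $H+\delta D$ is ample, and by \eqref{eq:weak} it satisfies (i) and (ii) for $\sigma'$. The element of $V$ numerically equivalent to it lies in $C(\sigma')$.
\end{proof}

\begin{proposition}\label{prop:semicontinuous}
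Every polytope $\Pi$ in the ample cone of $V$ is covered by finitely many relatively open polyhedral cones, on each of which $\sigma(H)$ is constant. Moreover, every ample $H\in V$ has a neighbourhood in which $\sigma(H')\leq\sigma(H)$.
\end{proposition}

\begin{proof}
Choose a rational polytope $\cC$ of ample divisors whose interior contains the compact set $\{\tau(H)H\mid H\in\Pi\}$, and apply Proposition~\ref{prop:geography}. The locus $\tau=1$ in $\cC$ is the part of $\mathcal{E}$ where the ample model has dimension less than three. So it is a union of cells.

Let $c$ be one of these cells, in the interior of $\cC$. Suppose $c$ lies on one of the hyperplanes, given by $\ell=b$ with $\ell$ linear. For $H\in c$ we have $\ell((1+\epsilon)H)-b=\epsilon b$, whose sign does not depend on $H$. It follows that the cell containing $(1+\epsilon)H$ for $0<\epsilon\ll1$ is the same for all $H\in c$. So $\sigma(H)$ is constant on $c$, and on the cone over $c$. This proves the first statement.

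For the second, we may assume that $\tau(H)=1$ and that $H$ is interior to $\Pi$. If $H'$ is close to $H$, then $\tau(H')H'$ lies in a cell $c$ with $H\in\overline{c}$. Write $\sigma(H)=(X/Z)$ and $\sigma(H')=(X'/Z')$. Proposition~\ref{prop:geography}(2) gives a morphism $Z'\to Z$. Let $E$ be a divisor of $W$ contracted on $X$, so that $e_E(K_W+H)>0$. This function is affine and non-negative on $\overline{c}$, so it is positive on $c$. By Proposition~\ref{prop:central}, $E$ is contracted on $X'$. Since every divisor of $X'$ appears on $W$, the map $X\dashrightarrow X'$ is a birational contraction.
\end{proof}

So far $W$ has been fixed. We now show that it can be chosen to see any finite set of central models.

\begin{proposition}\label{prop:realise}
Let $Q\subset\cP$ be finite and non-empty. Then there is a $G\bQ$-factorial terminal model $W$, with $K_W$ not pseudo-effective, such that $C(\sigma)\neq\emptyset$ for all $\sigma\in Q$.
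\end{proposition}

\begin{proof}
Let $\sigma=(f:X\to Z)\in Q$. By Lemma~\ref{lem:numerical}, there are finitely many invariant Weil divisors $D_j$ which span $(\Cl(X)_{\bQ}/\Pic(X)_{\bQ})^G$. By Proposition~\ref{prop:terminal}, there is a $G\bQ$-factorial terminal model $W$ which dominates $X$ and the blow-ups of all the fractional ideals $\sO_X(\pm D_j)$, for every $\sigma\in Q$ at once.

Fix $\sigma$ and let $g:W\to X$ be the morphism. The invertible fractional ideals $\sO_X(\pm D_j)\cdot\sO_W$ define invariant $g$-nef Cartier divisors whose pushforwards are $\pm D_j$. Add a suitable non-negative rational combination of them to an invariant ample divisor on $W$. The result is an invariant $g$-ample $\bQ$-divisor $A_1$ such that $g_*A_1$ is $\bQ$-Cartier. Then $R=g^*g_*A_1-A_1$ is invariant and $g$-exceptional, and $-R$ is $g$-ample.

Choose an invariant ample divisor $A$ on $Z$ with $-K_X+f^*A$ ample. For small $\delta>0$,
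\[
H=g^*(-K_X+f^*A)-\delta R
\]
is ample and $K_X+H_X=f^*A$. In particular $K_W+H$ is not big, so $K_W$ is not pseudo-effective. Furthermore
\[
K_W+H-g^*(K_X+H_X)=K_W-g^*K_X-\delta R.
\]
Since $X$ is terminal, this has positive coefficient along every $g$-exceptional divisor when $\delta$ is small. By Lemma~\ref{lem:recognise}, the element of $V$ numerically equivalent to $H$ lies in $C(\sigma)$.
\end{proof}

\section{The Sarkisov program and its relations}\label{sec:proofs}

For a partially ordered set $Q$, let $|Q|$ be its order complex, whose simplices are the finite chains in $Q$. If $Q$ is the face poset of a regular CW complex, then $|Q|$ is homeomorphic to that complex \cite{Bj}.

\begin{lemma}\label{lem:sphere}
Let $\sigma\in\cP$ have rank $r$. Then $\cP_{<\sigma}$ is finite, and $|\cP_{<\sigma}|$ is homeomorphic to a sphere of dimension $r-2$, which is empty if $r=1$.
\end{lemma}

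\begin{proof}
Choose $W$ with $C(\sigma)\neq\emptyset$, by Proposition~\ref{prop:realise}. The space $\overline{V}=V/\Lambda(\sigma)$ has dimension $r-1$. For $\sigma'\leq\sigma$, let $D(\sigma')\subset\overline{V}$ be the image of $C(\sigma')$. By Proposition~\ref{prop:cones}, this is a non-empty convex cone which is open in its span. Also $D(\sigma)=\{0\}$.

\emph{Step 1: These cones are disjoint.}
Suppose that $H'\in C(\sigma')$ and $H''\in C(\sigma'')$ have the same image, where $\sigma',\sigma''\leq\sigma$. Since $\Lambda(\sigma)=C(\sigma)-C(\sigma)$, there are $H_1,H_2\in C(\sigma)$ with $H'+H_1=H''+H_2$. By Proposition~\ref{prop:cones}(2), this divisor lies in both $C(\sigma')$ and $C(\sigma'')$. So $\sigma'=\sigma''$.

\emph{Step 2: They are finite in number and cover $\overline{V}$.}
By Proposition~\ref{prop:semicontinuous}, a neighbourhood of a point of $C(\sigma)$ is covered by finitely many $C(\sigma')$ with $\sigma'\leq\sigma$. The corresponding cones $D(\sigma')$ cover a neighbourhood of $0$, and hence all of $\overline{V}$. By Step 1 there are no others.

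\emph{Step 3: Their closures.}
Let $\sigma',\sigma''\leq\sigma$. If $\sigma'\leq\sigma''$, then $D(\sigma'')$ lies in the closure of $D(\sigma')$ by Proposition~\ref{prop:cones}(2). Conversely, suppose that the image of some $H''\in C(\sigma'')$ lies in the closure of $D(\sigma')$. Then there are divisors $H'$ arbitrarily close to $H''$ with image in $D(\sigma')$. For these, $\sigma(H')\leq\sigma''\leq\sigma$ by Proposition~\ref{prop:semicontinuous}. So $\sigma(H')=\sigma'$ by Step 1, and $\sigma'\leq\sigma''$.

Now let $\sigma'<\sigma$. The convex cone $D(\sigma')$ is relatively open and does not contain $0$. So its closure meets the unit sphere of $\overline{V}$ in a closed ball, whose interior is the part lying in $D(\sigma')$. By Steps 1--3, these balls are the cells of a regular CW structure on the sphere. Its face poset is $\cP_{<\sigma}$ with the order reversed. Reversing the order does not change the order complex, so the lemma follows.
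\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
By Lemma~\ref{lem:sphere}, $|\cP_{\leq\sigma}|$ is the cone over a sphere. It is therefore a closed ball of dimension $r(\sigma)-1$, with boundary $|\cP_{<\sigma}|$. The interiors of these balls partition $|\cP|$, according to the largest element of a chain. So they make $|\cP|$ into a regular CW complex with face poset $\cP$.

Every compact subset of $|\cP|$ lies in $|Q|$ for some finite $Q\subset\cP$. By Whitehead's theorem, it is enough to show that each inclusion $|Q|\to|\cP|$ is null-homotopic. Choose $W$ as in Proposition~\ref{prop:realise}, and choose $H_\sigma\in C(\sigma)$ for each $\sigma\in Q$. Let $\Sigma$ be the simplex with vertex set $Q$, which contains $|Q|$ as a subcomplex. Define
\[
s:\Sigma\to\cP,\qquad s\Big(\sum\lambda_\sigma[\sigma]\Big)=\sigma\Big(\sum\lambda_\sigma H_\sigma\Big).
\]
By Proposition~\ref{prop:semicontinuous}, $\Sigma$ has a linear triangulation such that $s$ takes a constant value $s(t)$ on the relative interior of each simplex $t$. By the same proposition, $s(t')\leq s(t)$ whenever $t$ is a face of $t'$. So sending the barycentre of $t$ to $s(t)$ defines a simplicial map on the barycentric subdivision, and hence a continuous map $\psi:\Sigma\to|\cP|$.

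Consider the face of $\Sigma$ spanned by a chain $\sigma_0<\dots<\sigma_k$. By Proposition~\ref{prop:cones}(2), the value of $s$ at a point of this face is the smallest $\sigma_i$ which occurs with non-zero coefficient. Hence $\psi$ maps every simplex of $|Q|$ into itself. The straight line homotopy in each simplex then joins $\psi|_{|Q|}$ to the inclusion. Since $\psi$ is defined on the contractible space $\Sigma$, the inclusion is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sarkisov}]
Use the birational map to identify the function fields of $X$ and $X'$ with one field $F$, and replace $G$ by its image in $\Aut_K(F)$. By Lemma~\ref{lem:numerical}, $(X/Z)$ and $(X'/Z')$ are vertices of the complex of Theorem~\ref{thm:complex}. This complex is connected, so they are joined by a finite path of edges. An edge is a central model of rank two, and its ends are two distinct $G$-Mori fibre spaces below it. By Proposition~\ref{prop:link}, these are related by a $G$-Sarkisov link. All the links induce the identity on $F$, so their composition is the given map.
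\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:relations}]
A relation is a closed path of edges. The complex is simply connected, and so is its $2$-skeleton. Hence every closed path of edges can be made constant by inserting and deleting two kinds of subpath: an edge followed by its reverse, and the boundary of a $2$-cell. The boundaries of the $2$-cells are the elementary relations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $F=K(U)$. By Proposition~\ref{prop:terminal} there is a $G\bQ$-factorial terminal model $W$. If $K_W$ were pseudo-effective, then so would be the canonical divisor of a common resolution of $W$ and $U$, and hence so would $K_U$. So $K_W$ is not pseudo-effective, and Section~\ref{sec:ample} applies to $W$.

By Proposition~\ref{prop:semicontinuous}, some non-empty open subset of $V$ is covered by finitely many cones $C(\sigma)$. One of them has codimension zero, so $r(\sigma)=1$ by Proposition~\ref{prop:cones}(1). By Lemma~\ref{lem:numerical}, this $\sigma$ is a $G$-Mori fibre space.
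\end{proof}

\end{document}
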